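\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\loc}{loc}

\begin{document}

\title[Scattering in media as rough as white noise]{Stochastic acoustic and
elastic scattering problems in media as rough as white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35R60, 60H15, 35B65, 35B60}
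\keywords{Helmholtz equation, Navier equation, white noise, renormalization,
unique continuation}

\begin{abstract}
We study time-harmonic scattering in $\R^d$, $d=2,3$, by a microlocally
isotropic Gaussian medium of order $-m$. Well-posedness was known for $m>d-2$ in
the acoustic case and for $m>d-1$ in the elastic case. We treat all $m\in[0,d]$.
After a renormalization, which is needed only for $m\le d-2$, the acoustic
problem is almost surely well-posed at every wavenumber. The same holds for the
elastic problem in a symmetric medium, except that for $d=3$, $m=0$ we exclude a
discrete set of wavenumbers.
\end{abstract}

\maketitle

\section{Introduction}

A medium whose fine structure cannot be resolved is commonly described by a
random field. Shorter correlations give rougher realizations, and the basic
uncorrelated model, white noise, is only a distribution. Before a direct or
inverse scattering problem can be studied in such a medium, one has to know that
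the wave field exists and is unique. We address this question for acoustic and
elastic waves in dimensions $d=2,3$.

In the acoustic problem, a medium $\rho$ and a source $f$ with compact supports
are given together with a wavenumber $k>0$. The pressure solves
\begin{equation}\label{eq:H}
\Delta u+k^2(1+\rho)u=f\quad\text{in }\R^d
\end{equation}
and obeys the Sommerfeld condition
\begin{equation}\label{eq:RC}
\partial_{|x|}u-{\rm i}ku=o(|x|^{-(d-1)/2}),\quad |x|\to\infty.
\end{equation}

In the elastic problem the medium $\bm M$ is matrix valued, and the displacement
solves
\begin{equation}\label{eq:E}
\Delta^*\bm u+k^2(\bm I+\bm M)\bm u=\bm f\quad\text{in }\R^d,\qquad
\Delta^*=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot,
\end{equation}
with $\mu>0$ and $\lambda+2\mu>0$. The Kupradze--Sommerfeld condition asks that
the compressional and shear parts of $\bm u$ satisfy \eqref{eq:RC} with $k$
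replaced by $\kappa_{\rm p}=k(\lambda+2\mu)^{-1/2}$ and
$\kappa_{\rm s}=k\mu^{-1/2}$, respectively. In both problems we call a field
outgoing if it satisfies the radiation condition.

Microlocally isotropic Gaussian fields of order $-m$ have regularity just below
$(m-d)/2$, and $m=0$ includes white noise. They were used as scattering
potentials in \cite{LPS,CHL}. Li and Wang \cite{LW} solved \eqref{eq:H} and
\eqref{eq:E} for media and sources with $m\in(d-1,d]$, in spaces $W^{s,q}_{loc}$
with $s<1/2$. The same range of $m$ is used for elastic waves in \cite{LLW}, and
we know of no larger one. Li and Zhu \cite{LZ} solved the Helmholtz problem for
coefficients in $B^s_{\infty,\infty}$ with $s>-1$. This covers $m>d-2$, where
the product $\rho u$ has a classical meaning, but not white noise.

Below this threshold, the Anderson Hamiltonian has been constructed by
renormalization \cite{AC,Lab,MZ,HL,FMM}. Scattering at a given real wavenumber
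requires in addition a unique continuation principle. Moench \cite{Mo} proved
one for the Anderson Hamiltonian in dimensions one and two. Liu \cite{Liu}
proved one for scalar $C^{1/2}$ conductivities in every dimension. Under the
Liouville transform these correspond formally to potentials of regularity
$-3/2$. Neither result reaches three-dimensional white noise or the Navier
system.

Our aim is to cover the whole range $m\in[0,d]$, for the medium and for the
source. For $m\le d-2$ we subtract explicit deterministic counterterms from the
mollified medium, and we show that this cannot be avoided in the acoustic case
(Theorem \ref{tm:nec}). The resulting acoustic problem is well-posed at every
wavenumber (Theorem \ref{tm:H}). So is the elastic problem if $\bm M$ is
symmetric and $(d,m)\ne(3,0)$, or if $m>d-2$ (Theorem \ref{tm:E}). In the
remaining elastic cases we obtain well-posedness only outside a discrete set of
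wavenumbers. For a random source the solution lies in $W^{s,q}_{loc}$ for all
$q<\infty$ and $s<2-(d-m)/2$, where $m$ refers to the rougher of the two data.

The construction is a linear, discrete version of the renormalization group
method of Kupiainen \cite{Ku} and Duch \cite{Du}, and our norms are adapted from
\cite{Du}. That method was applied to Anderson operators in \cite{FMM}. The use
of the Poincar\'e inequality for renormalized products comes from \cite{LOTT}.
For uniqueness we smooth the equation at the scale of the Carleman parameter, as
is also done in \cite{Liu}. We then gain a further power of this parameter from
the randomness, by the noncommutative Khintchine inequality. See \cite{BDH} for
another use of that inequality for random Schr\"odinger operators.

Section 2 fixes the notation and constructs the renormalized products. The
acoustic problem is solved in Section 3 and the elastic problem in Section 4.

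\section{Preliminaries}

To treat both problems at once, we write $(L,M)$ for $(-\Delta,\rho)$ or
$(-\Delta^*,\bm M)$. The pairing $\langle u,v\rangle=\int u\cdot v$ is bilinear,
$\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and $B^s_{p,\infty}$ is the Besov
space. Operators are identified with their kernels. Constants in $\lesssim$
never depend on the scale indices $i,j$ or on the mollification parameter $\e$.

\subsection{Microlocally isotropic Gaussian random fields}

\begin{definition}
A real, centered, compactly supported Gaussian random distribution $M$, with
scalar, vector or matrix values, is microlocally isotropic of order $-m$ if its
covariance is a classical pseudo-differential operator with principal symbol
$\phi(x)|\xi|^{-m}$, where $\phi\in C_0^\infty$ is scalar or tensor valued.
\end{definition}

We take $m\in[0,d]$ and put
\[
\gamma_0=2-\tfrac{d-m}2\in[\tfrac12,2].
\]
The definition implies
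\begin{equation}\label{eq:var}
\E|\langle M,\varphi\rangle|^2\lesssim\|\varphi\|_{H^{-m/2}}^2 .
\end{equation}
Almost surely $M\in B^{-\sigma}_{\infty,\infty}$ for all $\sigma>(d-m)/2$, by
\cite[Lemma 2.2]{LW} and Sobolev embedding.

We use three standard facts on Gaussian measures \cite{Bo}: the Poincar\'e
inequality; the equivalence of all moments of polynomials of fixed degree; and
the expansion $M=\sum_i\xi_ih_i$, where $\xi_i$ are independent standard
Gaussians and $(h_i)$ is an orthonormal basis of the Cameron--Martin space. The
series converges almost surely in any separable Banach space carrying $M$, and
$\sum_i|\langle h_i,\varphi\rangle|^2=\E|\langle M,\varphi\rangle|^2$.

Let $\eta\in C_0^\infty(\{|x|<1\})$ be real with integral one. For
$0<\e\le1$ put $\eta_\e=\e^{-d}\eta(\cdot/\e)$,
$\check\eta_\e=\eta_\e(-\cdot)$ and $M_\e=\eta_\e*M$. We fix an open ball $B$
containing the supports of the medium, the source and their mollifications. For
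a matrix $X$ let
\[
Q_\e(x,z)[X]=\E[M_\e(x)XM_\e(x+z)].
\]
Suppose that $m\le d-2$. The kernel at $(x,x+z)$ of an operator of order
$-m'\in(-d,0)$ is smooth for $z\ne0$ and is $O(|z|^{m'-d})$ together with its
$x$-derivatives \cite[Chapter VI, \S4]{St}. Take $(\phi_0,m')=(0,m)$ if $m>0$
and $(\phi_0,m')=(\phi,1)$ if $m=0$. Mollification gives
\begin{equation}\label{eq:Q}
Q_\e(x,z)=\phi_0(x)\vartheta_\e(z)+Q'_\e(x,z),\qquad
\|Q'_\e(\cdot,z)\|_{C^1}\lesssim|z|^{m'-d}.
\end{equation}
Here $\vartheta_\e=\eta_\e*\check\eta_\e$ is even. For $z\neq0$, the function
$Q'_\e(\cdot,z)$ converges in $C^1$ to a limit independent of $\eta$. In
particular,
\begin{equation}\label{eq:mass}
\int_{|z|\le r}\|Q_\e(\cdot,z)\|_{C^1}\,dz\lesssim r^m,\qquad 0<r\le3.
\end{equation}
For $m>d-2$ these kernel estimates are not used, and it suffices that each entry
of $M$ be microlocally isotropic.

\subsection{The Green functions}

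Let $\Phi(x,k)$ be $\frac{\rm i}4H_0^{(1)}(k|x|)$ if $d=2$ and
$e^{{\rm i}k|x|}/(4\pi|x|)$ if $d=3$. The outgoing fundamental solution $G_k$ of
$L-k^2$ is $\Phi(x,k)$ in the acoustic case and
\[
\mu^{-1}\Phi(x,\kappa_{\rm s})\bm I
+k^{-2}\nabla\nabla^\top[\Phi(x,\kappa_{\rm s})-\Phi(x,\kappa_{\rm p})]
\]
in the elastic case. For a compactly supported distribution $F$, the only
outgoing solution of $(L-k^2)u=F$ is the convolution $G_kF$.

Up to a smooth function, $\Phi$ equals $-\frac1{2\pi}J_0(k|x|)\log|x|$ or
$\cos(k|x|)/(4\pi|x|)$. Expanding in power series, we get $G_k=G_0+G_k'+G_k''$
with the following properties.
\begin{itemize}
\item $G_0$ is a real fundamental solution of $L$, and $G_0(x)-2^{d-2}G_0(2x)$
is constant.
\item $G_k'$ is entire in $k^2$ and real for real $k$. For $|x|\le1$ and bounded
$k$ we have $|\partial^\alpha G_k'(x)|\lesssim|x|^{7/2-d-|\alpha|}$.
\item $G_k''$ is smooth in $x$, holomorphic for $\operatorname{Re}k>0$, and
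$O(|\log k|)$ in $C^\infty_{loc}$ as $k\to0^+$.
\end{itemize}
Fix a real radial $\chi\in C_0^\infty(\{|x|<1\})$ equal to one near $0$. For
$j\ge0$ define the convolution kernels
\begin{align*}
\Gamma_j&=2^{j(d-2)}(\chi G_0)(2^j\cdot),&
K_j&=\Gamma_j-\Gamma_{j+1},& P_j&=\delta-L\Gamma_j,\\
\Gamma_j^k&=\Gamma_j+\chi(2^j\cdot)G_k',&
K_j^k&=\Gamma_j^k-\Gamma_{j+1}^k,& P_j^k&=\delta-(L-k^2)\Gamma_j^k,
\end{align*}
and $H_j=G_k-\Gamma_j^k$. They are even, symmetric and equivariant under $O(d)$,
so they commute with $L$. The kernel $H_j$ is smooth, and $P_j^kG_k=H_j$.
Moreover $\|\Gamma_j\|_1+\|\Gamma_j^k\|_1\lesssim4^{-j}$.

We write $A_j=\cO(a_j)$ if $A_j$ is smooth, supported in $\{|x|\le2^{-j}\}$, and
$|\partial^\alpha A_j|\le C_\alpha a_j2^{j(d+|\alpha|)}$ for all $\alpha$. Then,
for bounded $k$,
\begin{equation}\label{eq:ker}
K_j=\cO(4^{-j}),\quad K_j^k-K_j=\cO(2^{-7j/2}),\quad
P_j=\cO(1),\quad P_j^k-P_j=\cO(2^{-3j/2}).
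\end{equation}
The first three follow from scaling and the bound on $G_k'$. The last follows by
summing the increments $L(K_i^k-K_i)-k^2K_i^k$ over $i<j$.

\subsection{Operator norms}

For an integer $\ell\ge2$ and $\nu\in(0,\frac14]$, put
$S_j=(1-4^{-j}\Delta)^{-\ell}$ and
\[
|A|_j=\max\Big\{\sup_x\int|A(x,y)|e^{\nu2^j|x-y|}dy,\
\sup_y\int|A(x,y)|e^{\nu2^j|x-y|}dx\Big\}.
\]
This norm is submultiplicative and dominates the operator norm on every $L^p$.
For distribution kernels supported in $\overline B\times\overline B$, and for
sequences of them, we use the complete norms
\[
\|T\|_{(j)}=4^{-j}|S_jTS_j|_j,\qquad
[T]_\alpha=\sup_j2^{j\alpha}\|T_j\|_{(j)}.
\]
They are invariant under transposition and become weaker when $\ell$ increases.

We have $S_j=\pi_jS_{j+1}$, where
$\pi_j=(\frac14+\frac34(1-4^{-j}\Delta)^{-1})^\ell$ is convolution with a
probability measure. Hence
\begin{equation}\label{eq:mono}
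\|S_jv\|_p\le\|S_{j+1}v\|_p,\quad
\|S_{j+1}^{-1}v\|_p\le\|S_j^{-1}v\|_p,\quad
\|T\|_{(j)}\le\Lambda\|T\|_{(j+1)},
\end{equation}
where $\Lambda=4(\int e^{\nu|x|}d\pi_0)^2$ tends to $4$ as $\nu\to0$. If
$A_j=\cO(a_j)$, then $|S_j^{-2}A_j|_j\lesssim a_j$, and therefore
\begin{equation}\label{eq:prod}
\begin{aligned}
\|TA_jT'\|_{(j)}&\lesssim4^ja_j\|T\|_{(j)}\|T'\|_{(j)},\\
\|S_j^{-1}A_jTv\|_p&\lesssim4^ja_j\|T\|_{(j)}\|S_j^{-1}v\|_p,\\
\|S_jTA_jv\|_p&\lesssim4^ja_j\|T\|_{(j)}\|S_jv\|_p .
\end{aligned}
\end{equation}

A $j$-test function of order $r$ is a smooth $v$, supported in a cube of side
$2^{1-j}$, with $|\partial^\alpha v|\le2^{j|\alpha|}$ for $|\alpha|\le r$.

\begin{lemma}\label{lm:kol}
Let $T_{j,\e}$ be random bounded operators on $L^2$ with kernels supported in
$\overline B^2\cap\{|x-y|\le3\cdot2^{-j}\}$. Suppose that for all $p<\infty$ and
all $j$-test functions $v,w$ of order $r$, the variable
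$\langle T_{j,\e}v,w\rangle$ converges in $L^p(\Omega)$ as $\e\to0$ and has norm
at most $C_p2^{j(2-d-\alpha)}$. If $2\ell>r+2d+1$ and $\alpha'<\alpha$, then
$(T_{j,\e})_j$ is bounded and convergent in every $L^p(\Omega)$ for the norm
$[\,\cdot\,]_{\alpha'}$.
\end{lemma}

\begin{proof}
Take $\chi_0\in C_0^\infty((-1,1)^d)$ with
$\sum_{z\in\mathbb Z^d}\chi_0(\cdot-z)^2=1$. For $z,l\in\mathbb Z^d$, the
functions $e_{z,l}(y)=\langle l\rangle^{-r}\chi_0(2^jy-z)e^{{\rm i}2^jl\cdot y}$
are test functions up to a constant. The derivatives of the kernel of $S_0$ up
to order $r+d+1$ are $O(e^{-|x|/2})$. Fourier series on each cube thus give
\[
S_j(x-\cdot)=\sum_{z,l}c_{z,l}(x)e_{z,l},\qquad
|c_{z,l}(x)|\lesssim2^{jd}e^{-|2^jx-z|/2}\langle l\rangle^{-d-1}.
\]
For $T$ with the stated support, $\langle Te_{z',l'},e_{z,l}\rangle$ vanishes
except for $O(2^{jd})$ pairs $(z,z')$, all with $|z-z'|\lesssim1$. Hence, entry
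by entry,
\[
\|T\|_{(j)}\lesssim2^{j(d-2)}\sum_{l,l'}
\langle l\rangle^{-d-1}\langle l'\rangle^{-d-1}
\max_{z,z'}|\langle Te_{z',l'},e_{z,l}\rangle|.
\]
In $L^p(\Omega)$ the maximum costs a factor $C2^{jd/p}$. Take
$d/p<\alpha-\alpha'$, multiply by $2^{j\alpha'}$ and sum over $j$. This gives
the bound. Dominated convergence, with $T=T_{j,\e}-T_{j,\e'}$, gives the Cauchy
property.
\end{proof}

\subsection{Renormalized products}

Let $N=1$ if $m>d-2$, let $N=4$ if $(d,m)=(3,0)$, and let $N=3$ otherwise. In
each case $(N+1)\gamma_0>2$. For a kernel $A$ put
\[
(\loc A)(x)=\tfrac12\int\big(A(x,y)+A(y,x)\big)dy .
\]
If $N\ge3$, define
\[
C_{2,\e}=\loc\E[M_\e\Gamma_0M_\e],\qquad
\Sigma_j=\E[M_\e\Gamma_jM_\e]-C_{2,\e},
\]
where $M_\e$ and $C_{2,\e}$ act by multiplication. If $N=4$, let $M'$ be an
independent copy of $M$ and define
\[
C_{4,\e}=\loc\Xi_0,\qquad
\Xi_j=\E[M_\e\Gamma_j\Sigma_j\Gamma_jM_\e]
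+\E[M_\e\Gamma_jM'_\e\Gamma_jM_\e\Gamma_jM'_\e].
\]
In all other cases the counterterms $C_{2,\e}$ and $C_{4,\e}$ are zero. They are
real, deterministic, smooth, supported in $B$ and independent of $k$. They are
symmetric if $M$ is. Set
\[
V_\e=\theta M_\e-\theta^2C_{2,\e}-\theta^4C_{4,\e},
\]
and let $T_{j,\e}^{(n)}$ be the coefficient of $\theta^n$ in the formal series
$T_j=V_\e(1-\Gamma_jV_\e)^{-1}$. The resolvent identity gives
$T_j=T_i+T_i(\Gamma_j-\Gamma_i)T_j$. In particular,
\begin{equation}\label{eq:flow}
T_j^{(n)}=T_{j+1}^{(n)}+\sum_{a=1}^{n-1}T_{j+1}^{(a)}K_jT_j^{(n-a)}.
\end{equation}

\begin{theorem}\label{tm:model}
There is an $\ell$ such that, for all $\nu\le\frac14$, $n\le N$,
$0<\gamma<\gamma_0$ and $p<\infty$, the sequence $(T_{j,\e}^{(n)})_j$ is bounded
and convergent in $L^p(\Omega)$ for the norm $[\,\cdot\,]_{n\gamma}$. The limits
$T^{(n)}$ satisfy \eqref{eq:flow} and $T_j^{(1)}=M$, and they do not depend on
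$\eta$.
\end{theorem}

\begin{proof}
We use induction on $n$, increasing $\ell$ at each step. Assume the result below
order $n$ for some $\ell$. Let $v,w$ be $j$-test functions of order $2\ell$, and
put $X_\e=\langle T_{j,\e}^{(n)}v,w\rangle$. By Lemma \ref{lm:kol} and the
equivalence of moments, it suffices to show that $X_\e$ converges in
$L^2(\Omega)$ and has norm $O(2^{j(2-d-n\gamma)})$ for every $\gamma<\gamma_0$.
We treat $X_\e-\E X_\e$ first. The mean vanishes for odd $n$ and is estimated in
Steps 2 and 3 for even $n$. None of the limits found below involves $\eta$.

\emph{Step 1: the fluctuation.} Let $U^{(b)}$ and $\tilde U^{(b)}$ be the
coefficients of $1+\Gamma_jT_j$ and $1+\Gamma_jT_j^\top$. For $i\ge j$ put
$v_i=v+(\Gamma_j-\Gamma_i)T_jv$. Then $T_jv=T_iv_i$, so that
$v_{i+1}=v_i+K_iT_iv_i$. By \eqref{eq:mono} and \eqref{eq:prod}, the
coefficients of $v_i$ satisfy $\|S_i^{-1}v_i^{(0)}\|_\infty\lesssim1$ and
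\[
\|S_i^{-1}v_i^{(b)}\|_\infty\lesssim\sum_{l=j}^{i-1}\sum_{c=1}^b
\|T_{l,\e}^{(c)}\|_{(l)}\|S_l^{-1}v_l^{(b-c)}\|_\infty .
\]
Also $v_i^{(b)}\to U^{(b)}v$ uniformly as $i\to\infty$. Thus $U^{(b)}v$ is a
finite sum of multilinear expressions in the sequences
$T_\e^{(c_1)},T_\e^{(c_2)},\dots$ with $c_1+c_2+\dots=b$, each bounded in
$L^\infty$ by $C2^{-jb\gamma}\prod_a[T_\e^{(c_a)}]_{c_a\gamma}$. The same holds
for $\tilde U^{(b)}w$. By the induction hypothesis,
\[
Z_\e=\sum_{a+b=n-1}\tilde U^{(a)}w\otimes U^{(b)}v
\]
converges in $L^2(\Omega;L^\infty)$ and has norm $O(2^{-j(n-1)\gamma})$. It is
supported in a ball of radius $O(2^{-j})$. Since $2-d-\gamma_0=-(d+m)/2$, the
Sobolev and H\"older inequalities give
$\|Z_\e\|_{H^{-m/2}}\lesssim2^{j(2-d-\gamma)}\|Z_\e\|_\infty$.

A variation $\dot V$ of $V_\e$ changes $T_j$ by
$(1+T_j\Gamma_j)\dot V(1+\Gamma_jT_j)$. Hence the gradient of $X_\e$ with
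respect to $M$ is $\check\eta_\e*Z_\e$. The Poincar\'e inequality and
\eqref{eq:var} yield
\[
\operatorname{Var}X_\e\lesssim\E\|\check\eta_\e*Z_\e\|_{H^{-m/2}}^2
\lesssim2^{2j(2-d-n\gamma)}.
\]
The gradients converge in $L^2(\Omega;L^2)$, so the same inequality gives
$\operatorname{Var}(X_\e-X_{\e'})\to0$.

\emph{Step 2: the mean for $n=2$.} We have $\E T_{j,\e}^{(2)}=\Sigma_j$. With
$\sigma_j(x,z)=Q_\e(x,z)[\Gamma_j(z)]$,
\begin{align*}
\Sigma_jv(x)={}&\int\Big(\sigma_j(x,z)v(x+z)
-\tfrac12\big(\sigma_j(x,z)+\sigma_j(x-z,z)\big)v(x)\Big)dz\\
&-\sum_{i<j}(\loc\E[M_\e K_iM_\e])(x)\,v(x).
\end{align*}
The integrand is at most
$C|z||\Gamma_j(z)|\,\|Q_\e(\cdot,z)\|_{C^1}\|v\|_{C^1}$, and
$|z||\Gamma_j(z)|\lesssim2^{j(d-3)}$. By \eqref{eq:mass}, for every $v\in C^1$,
\begin{equation}\label{eq:Sigma}
\|\Sigma_jv\|_\infty\lesssim
\big(\|v\|_\infty+2^{-j}\|\nabla v\|_\infty\big)\sum_{i\le j}2^{i(d-2-m)}.
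\end{equation}
As $d-2-m=2-2\gamma_0\ge0$ and $\|w\|_1\lesssim2^{-jd}$, this is the required
bound.

Now insert \eqref{eq:Q} in the integral. The part containing $\vartheta_\e$ is
$O(\e\|v\|_{C^2})$, because $\vartheta_\e\Gamma_j$ is even and the terms linear
in $z$ cancel. The other part converges by dominated convergence. The finite sum
converges since $K_i$ is smooth. So $\Sigma_j$ converges in norm as an operator
from $C^2$ to $L^\infty$. The same statements hold for $\Sigma_j^\top$, which is
the operator $\Sigma_j$ of the field $M^\top$.

\emph{Step 3: the mean for $n=4$.} Here $d=3$ and $m=0$, and it suffices to
prove convergence and the bound $C(1+j)2^{-3j}$. Wick's formula gives
\[
\E T_{j,\e}^{(4)}=\Sigma_j\Gamma_j\Sigma_j+\Xi_j-\loc\Xi_0.
\]
By Step 2, $\langle\Gamma_j\Sigma_jv,\Sigma_j^\top w\rangle$ converges and is
$O(4^{-j}\cdot2^j\cdot2^j\cdot2^{-3j})$.

Let $D_i=\Xi_i-\Xi_{i+1}$, which is supported in $|x-y|\le3\cdot2^{-i}$. We
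claim that $|D_i|_i\lesssim1$ and that $D_i$ converges as a distribution when
$\e\to0$. We use $\|K_i\|_\infty\lesssim2^i$ and
$\|\Gamma_i\|_2^2\lesssim2^{-i}$.

The first part of $D_i$ has kernel $Q_\e(x,z)[Y_i(x,x+z)]$, where
\[
Y_i=K_i\Sigma_i\Gamma_i+\Gamma_{i+1}\E[M_\e K_iM_\e]\Gamma_i
+\Gamma_{i+1}\Sigma_{i+1}K_i .
\]
Apply Step 2 to the translates of $K_i$. It shows that the kernels of the two
outer terms are $O(4^i\|\Gamma_i\|_1)=O(1)$ and converge uniformly. By
\eqref{eq:mass} and the Cauchy--Schwarz inequality, the kernel of the middle
term is $O(\|\Gamma_{i+1}\|_2\|K_i\|_\infty\|\Gamma_i\|_2)=O(1)$. It converges
uniformly if the two kernels $\Gamma$ are replaced by functions in $C_0^\infty$,
and hence also for $\Gamma$ itself, by density in $L^2$. So $Y_i$ converges
uniformly to a continuous kernel. The claim for this part follows from
\eqref{eq:Q} and \eqref{eq:mass}.

The second part of $D_i$ is a sum of three terms
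$\E[M_\e A_1M'_\e A_2M_\e A_3M'_\e]$. In each, one of the $A_a$ is $K_i$ and the
others are $\Gamma_i$ or $\Gamma_{i+1}$. The row and column integrals of such a
term are bounded by a constant times
\[
\iiint\|Q_\e(\cdot,z)\|_\infty\|Q_\e(\cdot,z')\|_\infty
|A_1(y)||A_2(z-y)||A_3(y+z'-z)|\,dy\,dz\,dz'.
\]
H\"older's inequality in $y$, with exponent $\infty$ for $K_i$ and $2$ for the
others, shows that this is $O(1)$. Convergence is clear for smooth $A_a$ and
follows again by density. This proves the claim.

For fixed $\e$ we have $\Xi_i\to0$ as $i\to\infty$. Therefore
\[
\Xi_j-\loc\Xi_0=\sum_{i\ge j}(D_i-\loc D_i)-\sum_{i<j}\loc D_i .
\]
In $\langle(D_i-\loc D_i)v,w\rangle$ the kernel $D_i(x,y)$ is integrated against
\[
w(x)\otimes v(y)-\tfrac12(w\otimes v)(x)-\tfrac12(w\otimes v)(y)=O(2^j|x-y|),
\]
and $x$ or $y$ lies in the support of $w$. This term is thus
$O(2^{j-i}2^{-3j})$. Each term with $i<j$ contributes $O(2^{-3j})$. Summation
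and dominated convergence finish the proof.
\end{proof}

From now on $\ell$ is fixed. We also fix $\beta$ with
$2<\beta<\min\{(N+1)\gamma_0,\frac52\}$, and then $\nu$ so small that
$\Lambda<2^\beta$.

\section{The acoustic scattering problem}

We make the following assumptions on the data.

\begin{assumption}\label{as:rho}
The medium $\rho$ is microlocally isotropic of order $-m$, with $m\in[0,d]$.
\end{assumption}

\begin{assumption}\label{as:f}
The source is of one of two types.
\begin{itemize}
\item[(i)] $f$ is microlocally isotropic of order $-m_f$, with $m_f\in[0,d]$. If
$m+m_f\le2d-4$, it is independent of the medium.
\item[(ii)] $f=-a\delta(\cdot-y)$ for a constant $a$ and a point $y\in\R^d$.
\end{itemize}
\end{assumption}

For $1<q<\infty$ put $\sigma_0=(d-m_f)/2$ in case (i) and $\sigma_0=d-d/q$ in
case (ii). Our regularity exponent is
\begin{equation}\label{eq:s}
s_*=\min\big\{2-\tfrac{d-m}2,\ 2-\sigma_0\big\}.
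\end{equation}
With $\theta=k^2$, the regularized problem asks for an outgoing solution of
\begin{equation}\label{eq:reg}
-Lu_\e+k^2\big(1+M_\e-k^2C_{2,\e}-k^6C_{4,\e}\big)u_\e=f_\e,
\end{equation}
that is, of $(L-k^2)u_\e=V_\e u_\e-f_\e$. All lemmas in this section are proved
for both choices of $(L,M)$.

Every sequence $\e\to0$ has a subsequence along which the convergence in Theorem
\ref{tm:model} holds almost surely for all $\gamma<\gamma_0$. We argue pathwise
along such subsequences, which suffices for convergence in probability.
Constants may now depend on the realization and on $k$.

\subsection{The Lippmann--Schwinger equation}

We first sum the multiple scattering on scales below $2^{-j}$.

\begin{lemma}\label{lm:T}
Let $\gamma<\gamma_0$ satisfy $\beta\le\min\{(N+1)\gamma,\frac32+2\gamma\}$. Let
$T^{(1)},\dots,T^{(N)}$ be any sequences satisfying \eqref{eq:flow} and
$[T^{(n)}]_{n\gamma}\le A$, and let $k\in\mathbb C$, $|k|\le A$. There are
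$J=J(A)$ and a unique sequence $(\cT_j)_{j\ge J}$ such that
\begin{equation}\label{eq:T}
\cT_j=\cT_{j+1}+\cT_{j+1}K_j^k\cT_j,\qquad
\Big[\cT-\sum_{n\le N}k^{2n}T^{(n)}\Big]_\beta<\infty.
\end{equation}
In this norm the difference is bounded in terms of $A$, continuous in the data
and holomorphic in $k^2$. It vanishes at $k=0$. If $N=1$, it is also holomorphic
in $T^{(1)}$. For all $p\in[1,\infty]$ and $j\ge J$,
\begin{equation}\label{eq:half}
\|S_j\cT_{j+1}K_j^kg\|_p\le\tfrac12\|S_jg\|_p .
\end{equation}
For the data $T_\e^{(n)}$ we have $\cT_{j,\e}=V_\e(1-\Gamma_j^kV_\e)^{-1}$ when
$j$ is large, depending on $\e$.
\end{lemma}

\begin{proof}
Write $T_j=\sum_{n\le N}k^{2n}T_j^{(n)}$. By \eqref{eq:flow}, the defect
$E_j=T_{j+1}+T_{j+1}K_j^kT_j-T_j$ equals
\[
\sum_{a,b\le N,\ a+b>N}k^{2(a+b)}T_{j+1}^{(a)}K_jT_j^{(b)}
+T_{j+1}(K_j^k-K_j)T_j .
\]
So $[E]_\beta\le C(A)$ by \eqref{eq:ker}--\eqref{eq:prod}. Since
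$\Lambda<2^\beta$, the map $(X_j)\mapsto(\sum_{i\ge j}X_i)$ is bounded for
$[\,\cdot\,]_\beta$. For $R=\cT-T$ with $[R]_\beta<\infty$, the recursion in
\eqref{eq:T} is therefore equivalent to
\[
R_j=\sum_{i\ge j}\big(E_i+R_{i+1}K_i^kT_i+T_{i+1}K_i^kR_i+R_{i+1}K_i^kR_i\big).
\]
On sequences indexed by $j\ge J$, the linear and bilinear parts of the
right-hand side have norms $O(2^{-J\gamma})$ and $O(2^{-J\beta})$. For large $J$
it is a contraction on a ball of radius $C(A)$. The iterates converge uniformly,
which gives the stated dependence on the data. As
$\|\cT_{j+1}\|_{(j)}\lesssim2^{-j\gamma}$, we may increase $J$ so that
$|S_j\cT_{j+1}K_j^kS_j^{-1}|_j\le\frac12$. This gives \eqref{eq:half} and
\begin{equation}\label{eq:neu}
\cT_j=\sum_{l\ge0}(\cT_{j+1}K_j^k)^l\cT_{j+1}.
\end{equation}
Two solutions of \eqref{eq:T} agree for large $j$, by the same contraction on a
larger ball. By \eqref{eq:neu} they agree for all $j\ge J$.

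For fixed $\e$ and large $j$, the operators $V_\e(1-\Gamma_j^kV_\e)^{-1}$ exist
and satisfy the recursion. Both they and $T_j$ differ from $V_\e$ by $O(4^{-j})$
in $|\cdot|_j$. Their difference is thus $O(2^{-4j})$ in $\|\cdot\|_{(j)}$, and
uniqueness applies.
\end{proof}

Applying the lemma to the limits in Theorem \ref{tm:model}, we obtain
\begin{equation}\label{eq:Tb}
[\cT]_\gamma<\infty,\quad[\cT_\e-\cT]_\gamma\to0,\quad
[\cT-k^2M]_{2\min\{\gamma,1\}}<\infty\qquad(0<\gamma<\gamma_0).
\end{equation}
If $k$ is real and $M$ is symmetric, then $\cT_j$ is real and
$\cT_j^\top=\cT_j$. Indeed, this holds for $\cT_{j,\e}$ when $j$ is large, then
for all $j\ge J$ by \eqref{eq:neu}, and it passes to the limit.

We turn to the source. Let $0<\sigma<\gamma<\gamma_0$, and let
$g\in B^{-\sigma}_{p,\infty}$ be supported in $\overline B$. Then
$\|S_jg\|_p\lesssim2^{j\sigma}\|g\|_{B^{-\sigma}_{p,\infty}}$. Define $\cU_jg$
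by
\begin{equation}\label{eq:U}
\cU_jg=g+\sum_{i\ge j}\cT_{i+1}K_i^k\,\cU_ig .
\end{equation}
For the norm $\sup_{j\ge J'}2^{-j\sigma}\|S_j\,\cdot\,\|_p$, the sum is an
operator of size $O(2^{-J'\gamma})$, by \eqref{eq:mono} and \eqref{eq:prod}. So
a Neumann series solves \eqref{eq:U} for large $j$, and \eqref{eq:half} extends
the solution to $j\ge J$. The map $\cU$ is bounded into this sequence space, and
$\cU_\e\to\cU$ in operator norm. For smooth $g$ and large $j$, uniqueness gives
$\cU_{j,\e}g=(1-V_\e\Gamma_j^k)^{-1}g$.

\begin{lemma}\label{lm:F}
Fix $k>0$ and put $\cF_{j,\e}=\cU_{j,\e}f_\e$. Along a further subsequence,
$(\cF_{j,\e})_j$ converges almost surely in the norms
$\sup_{j\ge J}2^{-j\sigma}\|S_j^2\,\cdot\,\|_q$, for all $1<q<\infty$ and
$\sigma>\sigma_0$. The limit depends neither on $\eta$ nor on the subsequence,
and
\begin{equation}\label{eq:F}
\cF_j=\cF_{j+1}+\cT_{j+1}K_j^k\cF_j .
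\end{equation}
\end{lemma}

\begin{proof}
In case (i) with $m+m_f>2d-4$ we have $\sigma_0<\gamma_0$, and $f_\e\to f$ in
$B^{-\sigma}_{q,\infty}$. The limit is $\cU_jf$. In case (ii), $f_\e\to f$ in
$B^{-\kappa}_{1,\infty}$ for every $\kappa>0$. The limit is again $\cU_jf$,
since $\|S_j^2g\|_q\lesssim2^{j\sigma_0}\|S_jg\|_1$.

In the remaining case $f=\sum_i\xi_ih_i$ is independent of $M$, and we condition
on $M$. By \eqref{eq:var}, the Cameron--Martin space of $f$ embeds in
$H^{m_f/2}\subset B^0_{p,\infty}$, where $d/p=\sigma_0$. Hence, for every
$\kappa>0$, uniformly in $j$ and in $h$ from its unit ball,
\[
\|S_j\cU_jh\|_p\lesssim2^{j\kappa},\qquad
\|S_j(\cU_{j,\e}(\eta_\e*h)-\cU_jh)\|_p\le o(1)\,2^{j\kappa}.
\]
Fix $\zeta\in C_0^\infty$ equal to one on the $1$-neighborhood of $\overline B$.
For $g$ supported in $\overline B$,
\[
|S_j^2g(x)|=|\langle S_jg,S_j^{-1}(\zeta S_j^2(x-\cdot))\rangle|
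\lesssim2^{jd/p}e^{-|x|/4}\|S_jg\|_p .
\]
Define $\cF_j=\sum_i\xi_i\,\cU_jh_i$. Then $S_j^2\cF_j(x)$ is Gaussian with
standard deviation $O(2^{j(\sigma_0+\kappa)}e^{-|x|/4})$. The same bound, with a
factor $o(1)$, holds for $\cF_{j,\e}-\cF_j$. Take $q$-th moments, integrate in
$x$, and sum over $j$ with $\kappa<\sigma-\sigma_0$. This gives convergence in
probability, and hence almost surely along a subsequence. In all cases
\eqref{eq:F} follows from \eqref{eq:U}.
\end{proof}

\begin{definition}\label{def:sol}
A renormalized solution is an outgoing distribution $u$ such that, for some
$j\ge J$,
\begin{equation}\label{eq:ren}
(L-k^2)u=\cT_jP_j^ku-\cF_j .
\end{equation}
\end{definition}

No regularity of $u$ is assumed, since $P_j^ku$ is always smooth. Equivalently,
$u=G_kF$, where $F$ is supported in $\overline B$ and solves the
Lippmann--Schwinger equation
\begin{equation}\label{eq:LS}
(1-\cT_jH_j)F=-\cF_j .
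\end{equation}
Every such $F$ lies in
$\cH=\{F\in H^{-4\ell-2}:\operatorname{supp}F\subset\overline B\}$. Let $\cE$ be
the set of $k>0$ for which \eqref{eq:LS} with zero right-hand side has a nonzero
solution. This random set does not depend on the source.

\begin{lemma}\label{lm:LS}
The following hold almost surely.
\begin{itemize}
\item[(i)] The solutions of \eqref{eq:LS} do not depend on $j\ge J$. For the
regularized data, they correspond to the outgoing solutions of \eqref{eq:reg}.
\item[(ii)] The operator $\cT_jH_j$ is compact on $\cH$, and $\cE$ meets every
bounded interval in a finite set.
\item[(iii)] For fixed $k$, on the event $k\notin\cE$, there is a unique
renormalized solution $u$. Along the subsequence, \eqref{eq:reg} is uniquely
solvable for small $\e$, and $u_\e\to u$ in $W^{s,q}_{loc}$ for $1<q<\infty$ and
$0\le s<s_*$.
\item[(iv)] If moreover $m>d-2$ and $\frac{d-m}2<s<s_*$, then $u$ is the only
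outgoing solution in $W^{s,q}_{loc}$ of $(L-k^2)u=k^2Mu-f$ in the sense of
distributions.
\end{itemize}
\end{lemma}

\begin{proof}
(i) From $H_{j+1}=H_j+K_j^k$, \eqref{eq:T} and \eqref{eq:F} we get
\[
(1-\cT_{j+1}K_j^k)(F-\cT_jH_jF+\cF_j)=F-\cT_{j+1}H_{j+1}F+\cF_{j+1}.
\]
The first factor is injective: an element $g$ of its kernel has $S_jg\in L^2$,
so it vanishes by \eqref{eq:half}. This proves the first statement. For the
regularized data and large $j$, equation \eqref{eq:LS} is equivalent to
$(1-V_\e\Gamma_j^k)F=V_\e H_jF-f_\e$, that is, to $F=V_\e G_kF-f_\e$.

(ii) The kernel $H_j$ is smooth and $\cT_j:H^{2\ell}_{loc}\to H^{-2\ell}$ is
continuous, so $\cT_jH_j$ is compact. For large $A$ and $J=J(A)$, the operator
$\cT_JH_J$ is holomorphic on $\{|k|<A,\ \operatorname{Re}k>0\}$. Its norm is
$O(k^2|\log k|)$ as $k\to0^+$. By the analytic Fredholm theorem,
$\cE\cap(0,A/2]$ is finite.

(iii) The Fredholm alternative gives a unique $F$. Since
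$\cT_{J,\e}H_J\to\cT_JH_J$ in norm and $\cF_{J,\e}\to\cF_J$ in $\cH$, the
regularized equation is uniquely solvable for small $\e$, and $F_\e\to F$ in
$\cH$.

Put $u_j=H_jF$, so that $u_{j+1}-u_j=K_j^kF=K_j^k(\cT_ju_j-\cF_j)$. Let
$a_j=\|S_j^{-1}(\zeta u_j)\|_q$ and $s<s'<s_*$. By \eqref{eq:prod},
\eqref{eq:Tb} and Lemma \ref{lm:F}, for every multi-index $\alpha$,
\[
\|\partial^\alpha K_j^kF\|_q\lesssim2^{j(|\alpha|-s')}(1+a_j).
\]
With \eqref{eq:mono} this gives $a_{j+1}\le a_j+C2^{-js'}(1+a_j)$, so $(a_j)$ is
bounded. By interpolation, $u=u_J+\sum_{j\ge J}K_j^kF$ converges in
$W^{s'',q}_{loc}$ for $s<s''<s'$. The same bounds hold for $u_\e$, uniformly in
$\e$. As $u_\e\to u$ in distributions, compact embedding gives convergence in
$W^{s,q}_{loc}$.

(iv) Choose $\frac{d-m}2<\sigma<\min\{s,1\}$. Then $\sigma<\gamma_0$. By Bony's
decomposition \cite[\S2.8]{BCD}, multiplication is continuous from
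$B^{-\sigma}_{\infty,\infty}\times W^{s,q}$ to $B^{-\sigma}_{q,\infty}$. The
counterterms vanish, so we may pass to the limit in \eqref{eq:reg}.

Let $v\in W^{s,q}_{loc}$ be an outgoing solution with $f=0$. Then $\eta_\e*v$
solves \eqref{eq:reg} with the smooth source
$g_\e=k^2(M_\e(\eta_\e*v)-\eta_\e*(Mv))$. This source tends to zero in
$B^{-\sigma}_{q,\infty}$, so $\cU_{J,\e}g_\e\to0$ in $\cH$. The inverses of
$1-\cT_{J,\e}H_J$ are uniformly bounded for small $\e$, and hence $v=0$.
\end{proof}

\subsection{Unique continuation}

After a translation, the closed $2$-neighborhood of $B$ lies in a slab
$\{1<x_1<t_1\}$. For large $j$ put $\tau=\nu2^j/t_1$. Let $\psi=\tau x_1^2/2$ in
the slab, extended continuously by constants on both sides. Then
$|\psi(x)-\psi(y)|\le\nu2^j|x-y|$.

\begin{lemma}\label{lm:car}
There is an integral operator $\cG_j$ such that $e^\psi v=\cG_je^\psi\Delta v$
for all smooth $v$ with compact support in the slab, and
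\[
\|\cG_j\|_{L^2\to L^2}\lesssim\tau^{-3/2},\qquad
\sup_x\|\cG_j(x,\cdot)\|_2+\sup_y\|\cG_j(\cdot,y)\|_2
\lesssim\tau^{(d-4)/2}\sqrt{\log\tau}.
\]
\end{lemma}

\begin{proof}
Write $x=(t,x')$, take the Fourier transform in $x'$, and let $r=|\xi'|$. Then
$e^\psi\Delta e^{-\psi}$ becomes the product of the commuting operators
$\partial_t-\tau t\pm r$. For $b\in\R$, a left inverse of $\partial_t-\tau t+b$
on $C_0^\infty(1,t_1)$ is
\[
I_bg(t)=\int_{t_*}^t\exp\Big(\frac{(\tau t-b)^2-(\tau s-b)^2}{2\tau}\Big)g(s)\,ds,
\]
where $t_*=1$ if $\tau t\le b$ and $t_*=t_1$ otherwise. On the range of
integration the exponent equals $-\frac12|t-s|(|\tau t-b|+|\tau s-b|)$.

As left inverse of the product we take $(I_{-r}-I_r)/(2r)$ if $r\ge\tau/2$, and
$I_rI_{-r}$ if $r<\tau/2$. For some $c>0$, its kernel is bounded by
\[
C(\tau+r)^{-1}\exp\big(-c|t-s|(\tau^{1/2}+|\tau t-r|+|\tau s-r|)\big).
\]
In the first case this follows from $|\tau t-r|+|\tau s-r|\ge\tau|t-s|$ and
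$\tau|t-s|^2\ge\tau^{1/2}|t-s|-1$. In the second case both factors have kernels
bounded by $e^{-\tau|t-s|/2}$, so their product has kernel
$O(\tau^{-1}e^{-\tau|t-s|/4})$.

Let $\cG_j$ be the resulting operator, extended by zero outside the slab.
Schur's test gives the first estimate. By Plancherel's theorem, the squared norm
of a row or column is at most
\[
C\sup_{1\le t\le t_1}\int_{\R^{d-1}}
\frac{d\xi'}{(\tau+|\xi'|)^2\,(\tau^{1/2}+|\tau t-|\xi'||)}
\lesssim\tau^{d-4}\log\tau.\qedhere
\]
\end{proof}

The next lemma contains the gain from randomness. For three-dimensional white
noise, the regularity of $M$ alone would give a bound no better than
$2^{-3j/2}$. Note that the operators do not involve $k$.

\begin{lemma}\label{lm:W}
For $|\alpha|\le2$ let
$W_j^\alpha=2^{-j|\alpha|}\cG_je^\psi\partial^\alpha P_jMP_je^{-\psi}\cG_j$.
Almost surely, $\|W_j^\alpha\|_{L^2\to L^2}\lesssim2^{-j(2+c)}$ for every $c<0$.
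If $(d,m)\ne(3,0)$, this also holds for some $c>0$.
\end{lemma}

\begin{proof}
We use the noncommutative Khintchine inequality \cite{LP}, \cite[\S9.8]{Pi}. For
$2\le p<\infty$ and operators $X_i$ in the Schatten class $\mathfrak S_p$, it
states that
\[
\Big(\E\Big\|\sum\xi_iX_i\Big\|_{\mathfrak S_p}^p\Big)^{1/p}\le C_p\Big(
\Big\|\Big(\sum X_i^*X_i\Big)^{1/2}\Big\|_{\mathfrak S_p}
+\Big\|\Big(\sum X_iX_i^*\Big)^{1/2}\Big\|_{\mathfrak S_p}\Big).
\]
Write $W_j^\alpha=AMA'$, where
$A=2^{-j|\alpha|}\cG_je^\psi\partial^\alpha P_je^{-\psi}$ and
$A'=e^\psi P_je^{-\psi}\cG_j$. Working entry by entry, we may assume that all
three factors are scalar. By Lemma \ref{lm:car} and \eqref{eq:ker}, $A$ and $A'$
have norms at most $a=C\tau^{-3/2}$. Also $\|A(\cdot,y)\|_2$ and
$\|A'(y,\cdot)\|_2$ are at most $b=C\tau^{(d-4)/2}\sqrt{\log\tau}$.

Let $g=\sum\xi_ih_i$ be any Gaussian field supported in $\overline B$ with
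$\E|\langle g,\varphi\rangle|^2\le\varkappa^2\|\varphi\|_2^2$, and put
$X_i=Ah_iA'$. Then
\[
\sum_i\|X_iv\|_2^2\le\varkappa^2\int_B\int|A(x,y)|^2|A'v(y)|^2\,dx\,dy
\le(\varkappa ab)^2\|v\|_2^2 .
\]
Thus $\sum X_i^*X_i$ has norm at most $(\varkappa ab)^2$. Summing the first
inequality over an orthonormal basis shows that its trace is at most
$\varkappa^2b^4|B|$. The same bounds hold for $\sum X_iX_i^*$. Hence
\[
\big(\E\|AgA'\|_{L^2\to L^2}^p\big)^{1/p}\le C_p\,\varkappa ab\,(b/a)^{2/p}.
\]
Take $p$ large and apply the Borel--Cantelli lemma. For every $\kappa>0$, almost
surely $\|AgA'\|\lesssim\varkappa\,\tau^{(d-7)/2+\kappa}$. Here $g$ and
$\varkappa$ may depend on $j$. The choice $g=M$ proves the first statement, and
also the second if $d=2$.

If $d=3$ and $m>0$, take $\e=\tau^{-1/4}$. Since $M\in B^{-2}_{\infty,\infty}$,
we have $\|AM_\e A'\|\lesssim a^2\e^{-2}\lesssim\tau^{-5/2}$. For $g=M-M_\e$,
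estimate \eqref{eq:var} allows $\varkappa=C\e^{\min\{m/2,1\}}$, which is a
negative power of $\tau$.
\end{proof}

\begin{lemma}\label{lm:red}
Let $u$ be a compactly supported solution of \eqref{eq:ren} with zero source.
Put $u_j=P_j^ku$ and $r_j=Lu_j-k^2P_jMP_ju_j$. For
$0<\gamma<\min\{\gamma_0,1\}$, $|\alpha|\le2$ and large $j$,
\[
\|e^\psi Lu_j\|_2\lesssim2^{j(2-\gamma)}\|e^\psi u_j\|_2,\qquad
\|e^\psi\partial^\alpha r_j\|_2\lesssim2^{j(2+|\alpha|-2\gamma)}\|e^\psi u_j\|_2.
\]
\end{lemma}

\begin{proof}
Outside $\overline B$ the function $u$ is analytic, so it vanishes there. Thus
$u_j$ is smooth with compact support in the slab, and
$Lu_j=k^2u_j+P_j^k\cT_ju_j$. Put
$\|v\|_*=\sum_{|\alpha|\le2\ell}2^{-j|\alpha|}\|e^\psi\partial^\alpha v\|_2$.
The weight in $|\cdot|_j$ dominates $e^{\psi(x)-\psi(y)}$. So for
$A_j=\cO(a_j)$, Schur's test gives
\[
\|A_jTv\|_*\lesssim4^ja_j\|T\|_{(j)}\|v\|_*,\quad
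\|P_jv\|_*\lesssim\|e^\psi v\|_2,\quad
\|\Gamma_jv\|_*\lesssim4^{-j}\|v\|_* .
\]
It follows that $\|Lu_j\|_*\lesssim2^{j(2-\gamma)}\|u_j\|_*$. Since
$u_j-P_ju_j=\Gamma_jLu_j$, we get
$\|u_j-P_ju_j\|_*\lesssim2^{-j\gamma}\|u_j\|_*$. For large $j$ this implies
$\|u_j\|_*\lesssim\|e^\psi u_j\|_2$. Finally,
\[
r_j=k^2u_j+(P_j^k-P_j)\cT_ju_j+P_j(\cT_j-k^2M)u_j+k^2P_jM(u_j-P_ju_j).
\]
By \eqref{eq:ker} and \eqref{eq:Tb}, each term is
$O(2^{j(2-2\gamma)}\|u_j\|_*)$ in the norm $\|\cdot\|_*$.
\end{proof}

\begin{theorem}\label{tm:UC}
Let $L=-\Delta$ and let Assumption \ref{as:rho} hold. Almost surely, for all
$k>0$, every compactly supported solution of \eqref{eq:ren} with zero source
vanishes.
\end{theorem}

\begin{proof}
Put $w=e^\psi u_j$ and $z=e^\psi\Delta u_j$. Using $w=\cG_jz$ twice, we get
\[
w=-\cG_je^\psi(k^2P_jMP_ju_j+r_j)=-k^2W_j^0z-\cG_je^\psi r_j .
\]
Apply Lemmas \ref{lm:car}--\ref{lm:red} with $c=-\frac1{10}$ and
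$\gamma=\frac25$. They give
\[
\|w\|_2\lesssim\big(2^{j(1/10-\gamma)}+2^{j(1/2-2\gamma)}\big)\|w\|_2
\lesssim2^{-3j/10}\|w\|_2 .
\]
So $u_j=0$ for large $j$, and $u=G_k\cT_ju_j=0$. The null sets in Theorem
\ref{tm:model} and Lemma \ref{lm:W} do not depend on $k$.
\end{proof}

\subsection{Well-posedness}

We can now prove the main result for acoustic waves.

\begin{theorem}\label{tm:H}
Let $d\in\{2,3\}$, let Assumptions \ref{as:rho} and \ref{as:f} hold, and let
$s_*$ be given by \eqref{eq:s}. Then $\cE=\emptyset$ almost surely, and the
following hold for every $k>0$.
\begin{itemize}
\item[(i)] Almost surely, \eqref{eq:H}--\eqref{eq:RC} has a unique renormalized
solution $u$, and $u\in W^{s,q}_{loc}(\R^d)$ for all $1<q<\infty$ and
$0\le s<s_*$.
\item[(ii)] The outgoing solutions of \eqref{eq:reg} converge to $u$ in
probability in these spaces. The limit does not depend on the mollifier.
\item[(iii)] If $m>d-2$, the counterterms vanish. For $\frac{d-m}2<s<s_*$, the
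field $u$ is then the unique distributional solution in $W^{s,q}_{loc}(\R^d)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lm:LS} it suffices to show that $\cE$ is empty. Let $F=\cT_jv$
with $v=H_jF$. Since $\cT_j$ is real and symmetric,
$\langle H_jF,\overline F\rangle=\langle v,\cT_j\overline v\rangle$ is real.
Since $\Gamma_j^k$ is real,
\begin{equation}\label{eq:flux}
0=\operatorname{Im}\langle H_jF,\overline F\rangle
=\langle(\operatorname{Im}G_k)F,\overline F\rangle .
\end{equation}
The right-hand side is a positive multiple of
$\int_{\mathbb S^{d-1}}|\hat F(k\omega)|^2d\omega$. So the far-field pattern of
$u=G_kF$ vanishes. By Rellich's lemma \cite{CK}, $u=0$ outside $\overline B$.
Theorem \ref{tm:UC} gives $u=0$, and hence $F=0$.
\end{proof}

\begin{remark}
For a random source, $u$ belongs to the H\"older spaces $C^s_{loc}$, $s<s_*$. If
the medium and the source are independent localized white noises, then $s_*=1$
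for $d=2$ and $s_*=\frac12$ for $d=3$. For the random data considered in
\cite{LW} one has $s_*>\frac32$. For a point source, the restriction
$s<2-d+d/q$ is already forced by the singularity of $G_k$. When $d=3$, the range
stated in \cite{LW} for point sources has to be intersected with it. For
$m\le d-2$ the solution depends, as usual, on the finite part of the
counterterms, which we have fixed by the choice of $\chi$.
\end{remark}

Without the counterterms, no limiting field can enter the medium.

\begin{theorem}\label{tm:nec}
Under Assumptions \ref{as:rho} and \ref{as:f}, let $m\le d-2$ and $k>0$. Let
$\tilde u_\e$ be the outgoing solution of
$\Delta\tilde u_\e+k^2(1+\rho_\e)\tilde u_\e=f_\e$. If $\tilde u_\e\to\tilde u$
in probability in $L^2_{loc}$ along a sequence $\e\to0$, then $\phi\tilde u=0$
almost surely.
\end{theorem}

\begin{proof}
Let $\omega_\e=\langle(1-\Delta)^{-m/2}\vartheta_\e,\Gamma_0\rangle$. Since
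$\hat\Gamma_0=|\xi|^{-2}(1-\hat P_0)$, Plancherel's theorem gives
$\omega_\e\asymp\e^{m+2-d}$ if $m<d-2$, and $\omega_\e\asymp|\log\e|$ if
$m=d-2$. The covariance differs from $\phi(1-\Delta)^{-m/2}$ by an operator of
order $-m-1$, whose mollified kernel is $O((|z|+\e)^{m+1-d})$. It contributes
$O(|\log\e|)$ to $C_{2,\e}$ if $(d,m)=(3,0)$, and $O(1)$ otherwise. In the main
term, freezing $\phi$ at $x$ gains a factor $|z|+\e$ and so costs $O(1)$. Thus
$C_{2,\e}/\omega_\e\to\phi$ uniformly.

If $(d,m)=(3,0)$, the kernel $D_i$ in the proof of Theorem \ref{tm:model}
involves $Q_\e$ only for $|z|\le3\cdot2^{-i}$. By \eqref{eq:Q}, the mass of
$Q_\e$ there is $O(\min\{1,2^{-i}/\e\})$. Hence
$C_{4,\e}=\sum_i\loc D_i=O(|\log\e|)=o(\omega_\e)$.

By Lemma \ref{lm:LS}(i), whose proof applies to any smooth source,
\[
(L-k^2)\tilde u_\e=\cT_{j,\e}P_j^k\tilde u_\e-\cF_{j,\e}
+\cU_{j,\e}\big[(k^4C_{2,\e}+k^8C_{4,\e})\tilde u_\e\big].
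\]
Divide by $\omega_\e$ and pass to the limit along an almost surely convergent
subsequence. We get $\cU_j(\phi\tilde u)=0$ for all $j\ge J$, and \eqref{eq:U}
gives $\phi\tilde u=0$.
\end{proof}

\section{The elastic scattering problem}

Now $(L,M)=(-\Delta^*,\bm M)$.

\begin{assumption}\label{as:M}
The $\R^{d\times d}$-valued medium $\bm M$ is microlocally isotropic of order
$-m$, with $m\in[0,d]$. The $\R^d$-valued source $\bm f$ is of one of the two
types in Assumption \ref{as:f}.
\end{assumption}

\subsection{The Lippmann--Schwinger equation}

Definition \ref{def:sol} and the lemmas of Section 3 apply as they stand, so it
remains to study the set $\cE$. Passing from the Navier operator to the
Laplacian costs a factor $\tau^{1/2}$ in the Carleman estimate. Lemma \ref{lm:W}
compensates for this loss unless $(d,m)=(3,0)$.

\begin{theorem}\label{tm:UC2}
Let Assumption \ref{as:M} hold with $(d,m)\ne(3,0)$. Almost surely, for all
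$k>0$, every compactly supported solution of \eqref{eq:ren} with zero source
vanishes.
\end{theorem}

\begin{proof}
We have $\Delta^2=\tilde LL$, where
$\tilde L=-\mu^{-1}\big(\Delta-\frac{\lambda+\mu}{\lambda+2\mu}\nabla\nabla\cdot\big)$.
Put $w=e^\psi u_j$ and $z=e^\psi\Delta u_j$. Lemma \ref{lm:car}, applied to
$u_j$ and to $\Delta u_j$, gives $w=\cG_jz$ and
\[
z=\cG_je^\psi\tilde LLu_j
=k^2\cG_je^\psi\tilde LP_jMP_je^{-\psi}\cG_jz+\cG_je^\psi\tilde Lr_j .
\]
Here $\gamma_0>\frac12$, so we may take $\gamma>\frac12$ in Lemma \ref{lm:red}
and $c>0$ in Lemma \ref{lm:W}. Since $\|w\|_2\lesssim2^{-3j/2}\|z\|_2$,
\[
\|z\|_2\lesssim2^{-jc}\|z\|_2+2^{j(5/2-2\gamma)}\|w\|_2
\lesssim\big(2^{-jc}+2^{j(1-2\gamma)}\big)\|z\|_2 .
\]
For large $j$ this forces $z=0$. Hence $u_j=0$ and $u=G_k\cT_ju_j=0$.
\end{proof}

If $\bm M$ is not symmetric, the identity \eqref{eq:flux} is not available. For
$m>d-2$ a probabilistic argument replaces it.

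\begin{lemma}\label{lm:ns}
If $m>d-2$, then $\mathbb P(k\in\cE)=0$ for every $k>0$.
\end{lemma}

\begin{proof}
Here $N=1$. With $\gamma$ as in Lemma \ref{lm:T}, let $\mathcal X$ be the
closure of $C_0^\infty(B;\R^{d\times d})$ in the norm $[\,\cdot\,]_\gamma$. By
Theorem \ref{tm:model}, $\bm M$ is a Gaussian element of this separable Banach
space. Lemma \ref{lm:T} applies to every element of $\mathcal X$. Let
$\mathcal X_k$ be the set of those for which $1-\cT_jH_j$ is invertible. It is
open and contains $0$. If $g\in\mathcal X_k$ and $h\in\mathcal X$, then
$g+th\in\mathcal X_k$ for all but countably many $t\in\R$. This follows from the
analytic Fredholm theorem on discs $|t|<A$, with $j$ large depending on $A$.

Write $\bm M=\sum_i\xi_ih_i$ and $g_n=\sum_{i>n}\xi_ih_i$. If
$g_n\in\mathcal X_k$, polar coordinates show that
$g_n+\sum_{i\le n}x_ih_i\in\mathcal X_k$ for almost every $x\in\R^n$. By
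independence, $\mathbb P(\bm M\notin\mathcal X_k)\le
\mathbb P(g_n\notin\mathcal X_k)$. The right-hand side tends to zero, because
$g_n\to0$ almost surely.
\end{proof}

\subsection{Well-posedness}

\begin{theorem}\label{tm:E}
Let $d\in\{2,3\}$ and let Assumption \ref{as:M} hold.
\begin{itemize}
\item[(a)] If $\bm M$ is symmetric and $(d,m)\ne(3,0)$, then $\cE=\emptyset$
almost surely.
\item[(b)] If $m>d-2$, then $\mathbb P(k\in\cE)=0$ for every $k>0$, whether or
not $\bm M$ is symmetric.
\item[(c)] In all cases, $\cE$ almost surely has finitely many points in each
bounded interval, and $\mathbb P(k\in\cE)=0$ for all but countably many $k$.
\end{itemize}
Whenever $\mathbb P(k\in\cE)=0$, problem \eqref{eq:E} with the
Kupradze--Sommerfeld condition almost surely has a unique renormalized solution
$\bm u$. It belongs to $W^{s,q}_{loc}(\R^d)^d$ for all $1<q<\infty$ and
$0\le s<s_*$, and statements (ii) and (iii) of Theorem \ref{tm:H} hold for it.
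\end{theorem}

\begin{proof}
For (a), let $F=\cT_jH_jF$. As $\cT_j$ is real and symmetric, \eqref{eq:flux}
holds. Its right-hand side is now a combination, with positive coefficients, of
\[
\int_{\mathbb S^{d-1}}|\omega\cdot\hat F(\kappa_{\rm p}\omega)|^2d\omega
\quad\text{and}\quad
\int_{\mathbb S^{d-1}}|(\bm I-\omega\omega^\top)\hat F(\kappa_{\rm s}\omega)|^2d\omega .
\]
So the compressional and shear far-field patterns of $G_kF$ vanish. Rellich's
lemma, applied to the components of the two parts, gives $G_kF=0$ outside
$\overline B$. Theorem \ref{tm:UC2} then gives $F=0$.

Statement (b) is Lemma \ref{lm:ns}, and the first part of (c) is Lemma
\ref{lm:LS}(ii). Suppose that infinitely many $k$ in a bounded interval had
$\mathbb P(k\in\cE)\ge c>0$. By Fatou's lemma, infinitely many of them would lie
in $\cE$ with probability at least $c$, which is impossible. This proves the
second part of (c). The remaining statements follow from Lemma \ref{lm:LS}(iii)
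and (iv).
\end{proof}

\begin{remark}
Part (a) includes symmetric white noise in the plane. For symmetric white noise
in $\R^3$, both exponents in the proof of Theorem \ref{tm:UC2} are exactly
borderline, and we do not know whether $\cE$ is empty.
\end{remark}

\end{document}
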